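\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Saddle-center, periodic orbit and two reflections:\\
a short proof of chaos and ellipticity\\ near a symmetric connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lerman and Trifonov described the dynamics of an analytic reversible Hamiltonian
system with two degrees of freedom near a symmetric heteroclinic connection of a
saddle-center and a saddle periodic orbit. They found transverse homoclinic and
heteroclinic orbits, quadratic homoclinic tangencies, cascades of elliptic periodic
orbits and, in an unfolding, loops of the saddle-center. We give a short proof of
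these results for both types of the connection. The return map is written as a
product of two involutions of one disk, and elliptic orbits are obtained from the
trace of a product of two linear reflections. The proof uses neither a normal form
near the periodic orbit nor the bifurcation theory of homoclinic tangencies.
\end{abstract}

{\bf Elliptic orbits near a homoclinic structure are usually found in two steps.
One locates a quadratic tangency of invariant manifolds, and then applies a theorem
which compares the return maps near this tangency with the H\'enon map. For
symmetric orbits of a reversible system the second step can be replaced by linear
algebra. When two symmetry lines touch and then cross at two points, one of the two
new periodic orbits is elliptic, provided a simple condition on directions holds.
For the connection considered here this condition holds automatically, and what is
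left is to intersect an almost straight segment with a circle and with a spiral.}

\tableofcontents

\section{Introduction}

By the theorem of Smale \cite{Smale} and Shilnikov \cite{Shil}, every neighborhood
of the closure of a transverse homoclinic orbit to a saddle periodic orbit contains
a nontrivial hyperbolic set. In conservative systems a homoclinic tangency brings
elliptic orbits as well. This was discovered by Newhouse \cite{New} and developed in
\cite{MR,GG,DGG}. Complicated dynamics near a homoclinic loop of a saddle-center was
found by Lerman \cite{Ler} and studied further in \cite{MHR,KL,GR}. Motivated by a
nonlocal Whitham equation \cite{KLM}, Lerman and Trifonov \cite{LT} considered a
related structure in a reversible system: a saddle-center and a saddle periodic
orbit joined by two heteroclinic orbits which are mirror images of each other.

The main result of \cite{LT} is the existence of hyperbolic sets and elliptic
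periodic orbits near this connection. It is stated there as a series of theorems,
and we prove the whole series. With the numbering of the arXiv version of \cite{LT},
the correspondence is as follows.
\begin{center}
\begin{tabular}{lll}
Subject & In \cite{LT} & Here\\ \hline
the singular level & Theorem 4 & Theorem \ref{th:zero}\\
negative levels & Theorems 5, 6 & Theorem \ref{th:neg}\\
positive levels & Theorems 8, 9, 10 & Theorem \ref{th:pos}\\
loops of the saddle-center & Theorem 11 & Theorem \ref{th:loops}
\end{tabular}
\end{center}
No hypothesis is added, and the orientability of the periodic orbit is not needed.

The proof in \cite{LT} rests on Moser's normal form at the saddle-center, on a
reversible parameter-dependent version of his normal form for a saddle map, and on
the cascade theorem of \cite{GG,DGG}. We keep only the first of these. The second is
replaced by a product estimate (Lemma \ref{l:mirror}) and the third by a trace
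formula (Lemma \ref{l:fold}). The transversality arguments for homoclinic orbits to
the given periodic orbit, in all levels and for both types of the connection, become
one inequality (Lemma \ref{l:twist}). Apart from the normal form at the
saddle-center we use only the standard invariant manifold theorems. The
Smale--Shilnikov theorem then converts the transverse homoclinic orbits into
hyperbolic sets, as it does in \cite{LT}.

The tools have a long history. Factoring a reversible map into involutions and
intersecting their symmetry lines goes back to Birkhoff \cite{Birk} and DeVogelaere
\cite{DeV}; see also \cite{Dev}. Deciding the stability of a symmetric orbit from
half of its period is classical too, see \cite{FM} for a recent account. The closest
predecessor of our mechanism of ellipticity is the work of Fiedler and Turaev
\cite{FT}, who showed that elliptic orbits appear when two symmetric homoclinic
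orbits to an equilibrium coalesce. Lemma \ref{l:mirror} is an analytic version of
the $\lambda$-lemma. Contact with a symmetry line is a known source of homoclinic
tangencies; it is used in \cite[Theorem 9]{LT} and recently in \cite{GK}. The formula
for the passage near the saddle-center and the idea of finding loops on a symmetry
line are those of \cite{LT}. Our contribution is the reduction of the whole problem
to the three lemmas named above, together with the location of the quadratic
tangencies in negative levels (see Remark \ref{r:nose}).

\section{Setting and terminology}

Let $H$ be a real analytic function on a real analytic symplectic manifold
$(M,\Omega)$ of dimension four, and put $V_c=\{H=c\}$. Let $L$ be an analytic
involution with $L^*\Omega=-\Omega$ and $H\circ L=H$, so that $L$ reverses the flow
of $X_H$. An orbit is \emph{symmetric} if $L$ maps it to itself. The
\emph{connection} lies in $V_0$ and consists of
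\begin{itemize}
\item a symmetric saddle-center $p$, that is, an equilibrium with one pair of nonzero
real eigenvalues and one pair of nonzero imaginary eigenvalues;
\item a symmetric saddle periodic orbit $\gamma$;
\item an orbit $\Gamma_1$ going from $\gamma$ to $p$, and the orbit
$\Gamma_2=L(\Gamma_1)$ going from $p$ to $\gamma$.
\end{itemize}
The orbit $\gamma$ continues to symmetric saddle orbits $\gamma_c\subset V_c$.

A periodic or homoclinic orbit near the connection is \emph{one-round} if it follows
each of $\Gamma_1,\Gamma_2$ once. A periodic orbit is \emph{elliptic} if its
nontrivial multipliers are $e^{\pm i\psi}$ with $0<\psi<\pi$. We say that there is a
\emph{cascade at $c_*$} if there is a sequence of nonempty open intervals, with both
ends tending to $c_*$, such that $V_c$ contains a one-round elliptic periodic orbit
for every $c$ in these intervals. Transversality and tangency of invariant manifolds
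always refer to a fixed level $V_c$.

By a \emph{reflection} we mean a smooth local involution $R$ of a surface whose
fixed points form a curve, called its \emph{mirror}. At a point of the mirror $DR$
has eigenvalues $\pm1$. The eigenline for $+1$ is tangent to the mirror. The other
eigenline is denoted by $E^-(R)$; it is transverse to the mirror.

\section{Passage near the saddle-center}

We use the normal form of Moser and R\"ussmann \cite{M,Rus} in its reversible
version \cite{MHR,GR}.

\begin{theorem}[normal form]
Near $p$ there are analytic symplectic coordinates $(x,y,x_2,y_2)$ in which, with
$z=x_2+iy_2$,
$$
H=h(\xi,\eta),\quad \xi=xy,\quad \eta=|z|^2/2,\qquad
L(x,y,z)=(\sigma y,\sigma x,\bar z),\quad \sigma=\pm1,
$$
where $h$ is analytic.
\end{theorem}

Multiplying $H$ by a nonzero constant and, if necessary, replacing $(x,y)$ by
$(y,-x)$, we arrange that $h=-\xi+\omega\eta+\cdots$ with $\omega>0$. (A negative
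constant exchanges the names of $\Gamma_1$ and $\Gamma_2$.) After this normalization
the connection is of \emph{type 1} if $\sigma=1$ and of \emph{type 2} if
$\sigma=-1$. The equations of motion are
$$
\dot x=-h_\xi x,\qquad \dot y=h_\xi y,\qquad \dot z=ih_\eta z,
$$
so $\xi$ and $\eta$ are integrals. The level $V_c$ is given by
\begin{equation}\label{a}
\xi=a(\eta,c)=\omega\eta-c+O(\eta^2+c^2),\qquad a_\eta=-h_\eta/h_\xi>0 .
\end{equation}
For small $c>0$ it contains the Lyapunov saddle periodic orbit
$l_c=V_c\cap\{x=y=0\}$.

We may assume that $\Gamma_1$ enters $p$ along the half-axis $y>0$. Then $\Gamma_2$
leaves along the half-axis $\sigma x>0$. Fix a small $d>0$ and take the section
$N=\{y=d\}$ near $\Gamma_1$, with coordinates $(z,c)$; on it $x=a/d$. Put
$D_c=N\cap V_c$ and $\varphi=\arg z$. All curves below lie in the disks $D_c$ and
depend on $c$, although the notation does not show this.

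The orbit of a point of $N$ behaves according to the sign of $\sigma a$.

If $\sigma a<0$, it leaves through $x=-\sigma d$, away from the connection.

If $a=0$, it stays near $p$. By (\ref{a}), the zeros of $a$ in $N$ are the point
$(z,c)=(0,0)$ of $\Gamma_1$ and, for each $c>0$, a circle $Z\subset D_c$ on which
$\eta=c/\omega+O(c^2)$. This circle is the trace of $W^s(l_c)$.

If $\sigma a>0$, the orbit reaches $L(N)=\{x=\sigma d\}$ after the time
$-h_\xi^{-1}\ln(d^2/|a|)$, and $z$ turns through the angle
$$
\Delta(\eta,c)=a_\eta\ln(d^2/|a|).
$$
Following this passage by $L$, we obtain a map of the region $\sigma a>0$ of $D_c$
to itself,
$$
J:(\eta,\varphi)\mapsto(\eta,\,-\varphi-\Delta).
$$
It is a reflection. The line $E^-(J)$ is tangent to the circle $\eta=\mathrm{const}$,
and the mirror is
$$
K=\{2\varphi+\Delta\in2\pi\Z\}.
$$
Near a point of $Z$ choose a branch of $\varphi$. The turn $K_m$ of the mirror on
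which $2\varphi+\Delta=2\pi m$ has the equation
\begin{equation}\label{Km}
a-\sigma d^2\exp\frac{2\varphi-2\pi m}{a_\eta}=0 .
\end{equation}
As $m\to+\infty$, the left side tends to $a$ together with all its derivatives in
$(z,c)$. Thus the turns $K_m$ converge smoothly to $Z$, for either type.

\section{Poincar\'e map near $\gamma$ and the global picture}\label{s:gamma}

Since $L$ reverses the orientation of $\gamma$, it fixes a point of $\gamma$. Take an
$L$-invariant analytic three-dimensional section $\Sigma$ through this point, for
instance the zero set of $f-f\circ L$, where $df(X_H)\ne0$. Its Poincar\'e map $S$
preserves $c$ and satisfies $LSL=S^{-1}$. The local unstable curves of the fixed
points $\gamma_c\cap\Sigma$ fill an analytic surface. Let $v=0$ be a regular equation
of this surface, and put $u=v\circ L$. Then $u=0$ is the union of the local stable
curves, $(u,v,c)$ are coordinates on $\Sigma$, and $L(u,v)=(v,u)$. Both axes are
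invariant, so
\begin{equation}\label{S}
S(u,v)=\Bigl(\nu^{-1}u\,\bigl(1+O(|u|+|v|)\bigr),\ \nu v\,\bigl(1+O(|u|+|v|)\bigr)\Bigr),
\qquad \nu=\nu(c).
\end{equation}
This holds for all small complex $u,v,c$, with $0<|\nu|\le\theta$ for a constant
$\theta<1$. Consider the reflections
$$
I_n=S^{2n}L=S^nLS^{-n}.
$$

\begin{lemma}\label{l:mirror}
Let $\delta>0$ be small. For $|u|<\delta/4$ and small $c$, the mirror
$C_n=S^n(\Fix L)$ of $I_n$ is a graph
$$
v=g_n(u,c)=\nu^{2n}u\,(1+O(\delta)).
$$
As $n\to\infty$, the functions $g_n$ tend to zero with all derivatives, and the line
$E^-(I_n)$ tends to the direction of the $u$-axis, uniformly for $|u|\le\delta/8$.
\end{lemma}

\begin{proof}
For complex $|w_1|,|w_2|<\delta$ and $0\le j\le n$ we have
\begin{equation}\label{iter}
S^j(\nu^nw_1,\nu^nw_2)=\bigl(\nu^{n-j}w_1(1+O(\delta)),\ \nu^{n+j}w_2(1+O(\delta))\bigr),
\end{equation}
with constants independent of $j,n,c$. Indeed, suppose that the iterates with
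numbers $i<j$ satisfy $|u|+|v|\le4\delta\theta^{n-i}$. These bounds have a sum
$O(\delta)$, so the correction factors in (\ref{S}) have a product $1+O(\delta)$.
This gives (\ref{iter}) and, for small $\delta$, the same bound for the $j$-th
iterate.

Denote the map (\ref{iter}) with $j=n$ by $\Psi(w_1,w_2)$. It conjugates the
exchange of $w_1$ and $w_2$ to $I_n$. Hence $C_n$ is the curve $\Psi(w,w)$, and
$E^-(I_n)$ is spanned by $\partial_1\Psi-\partial_2\Psi$. By Cauchy's estimates this
vector is $(1+O(\delta),O(\theta^{2n}))$ for $|w|\le\delta/2$. By Rouch\'e's theorem,
for complex $|u|<\delta/4$ the equation $u=w(1+O(\delta))$ has a unique solution
in $|w|<\delta/2$, and this solution is holomorphic in $(u,c)$. This gives the
formula for $g_n$ on a fixed complex domain. Cauchy's estimates give the convergence
of the derivatives.
\end{proof}

Choose a point $(u_0,0,0)$ of $\Gamma_1\cap\Sigma$ with $|u_0|<\delta/8$. Changing the
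signs of $u,v$ if necessary, we have $u_0>0$. The flow along $\Gamma_1$ takes a
neighborhood of this point in $\Sigma$ onto a neighborhood of $(z,c)=(0,0)$ in $N$,
and \emph{we identify the two neighborhoods}. Now $J$ and $I_n$ both act in $D_c$.

The passage from $N$ to $L(N)$ near $p$ is $LJ$. By reversibility, the passage from
$L(N)$ back to $N$ with $2n$ turns around $\gamma$ is $I_nL$. Since $L$ exchanges
stable and unstable manifolds, we obtain the following description in $D_c$.
\begin{itemize}
\item The segment $W=\{v=0\}$ is a trace of $W^u(\gamma_c)$, and $J(W)$ is a trace of
$W^s(\gamma_c)$. Their common points give one-round homoclinic orbits to $\gamma_c$.
\item The circle $Z$ is a trace of $W^s(l_c)$, and $I_n(Z)$ is a trace of $W^u(l_c)$.
Their common points give one-round homoclinic orbits to $l_c$.
\item The product $I_nJ$ is a first return map. Its fixed points give one-round
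periodic orbits.
\end{itemize}
Taking a suitable affine function $s$ of $u$ and $c$ as the parameter, we write $W$ as
\begin{equation}\label{W}
z=e^{i\varphi_0}\bigl(s+i\beta c+O(s^2+c^2)\bigr),\qquad |s|\le s_0,
\end{equation}
with real constants $\varphi_0,\beta$. The inequality $\beta\ne0$ says that $W$ moves
off the center of $D_c$ with nonzero speed as $c$ varies. This is the genericity
condition $a_1'(0)\neq0$ of \cite[Theorem 6]{LT}. The curves $C_n$ are parametrized by
the same $s$, and by Lemma \ref{l:mirror} they converge to $W$ with all derivatives
in $(s,c)$.

\section{Folds and elliptic points}

A function $G(s,c)$ has a \emph{fold} at a point if
$$
G=G_s=0,\qquad G_{ss}\ne0,\qquad G_c\ne0
$$
there. The map $(G,G_s)$ then has the nonzero Jacobian $-G_cG_{ss}$. Hence
\emph{folds persist}: if $G_n\to G$ in $C^2$, then for large $n$ the functions $G_n$
have folds converging to the given one.

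Let $A$ and $B$ be curves in $D_c$, depending smoothly on $c$, with regular equations
$F=0$ and $G=0$. Let $s$ be a parameter on $A$. We say that $A$ has a fold with $B$ if
the restriction $G(s,c)$ of $G$ to $A$ has a fold. In other words, the curves have a
quadratic tangency which splits with nonzero speed.

\begin{lemma}\label{l:fold}
{\rm(a)} Let a curve $A$ meet the mirror of a reflection $R$ at $q$. If $A$ is tangent
neither to the mirror nor to $E^-(R)$, then $A$ and $R(A)$ are transverse at $q$. If
$A$ is quadratically tangent to the mirror, then it is quadratically tangent to $R(A)$.

{\rm(b)} Let $R,R'$ be reflections depending smoothly on $c$. Suppose that their
mirrors have a fold at $(q,c_*)$, and that $E^-(R)\ne E^-(R')$ there. Then $RR'$ has
an elliptic fixed point near $q$ for all $c$ in an open interval with an end at $c_*$.
\end{lemma}

\begin{proof}
(a) In coordinates where $R(X,Y)=(X,-Y)$, the curves $A$ and $R(A)$ are the graphs
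$Y=f(X)$ and $Y=-f(X)$.

(b) Let the mirrors be $F=0$ and $G=0$. Their common points are fixed by $RR'$. Near
the fold these points form a curve $c=c(s)$, with a nondegenerate extremum at the
fold, and $G_s$ changes sign there along this curve. Take vectors $e\in E^-(R)$ and
$e'\in E^-(R')$ with $dF(e)=dG(e')=1$. Then
$$
DR=\mathrm{Id}-2e\otimes dF,\qquad DR'=\mathrm{Id}-2e'\otimes dG .
$$
The product has determinant $1$ and trace
$$
\tr D(RR')=-2+4\,dF(e')\,dG(e)=2-4\,(dF\wedge dG)(e,e').
$$
Since $(dF\wedge dG)(e,\partial_s)=G_s$, this equals
$$
2-4\,G_s\,\frac{\det(e,e')}{\det(e,\partial_s)} .
$$
The last fraction is continuous, and it is nonzero because $e$ and $e'$ are
independent. So the trace lies in $(-2,2)$ for $s$ just on one side of the fold. For
these $s$ the values $c(s)$ fill an interval with an end at $c_*$.
\end{proof}

\section{Hyperbolicity in the singular level}

The next lemma serves for all signs of $c$. Fix $\rho\in(0,1/\omega)$ and consider in
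$D_c$ the annulus
$$
\mathcal A_c=\{\rho|c|<\eta<\eta_0\}.
$$
For $c=0$ it is a punctured disk, and for small $c>0$ it contains $Z$.

\begin{lemma}\label{l:twist}
Let $\eta_0$, and then $|c|$, be small enough. Then $W\cap\mathcal A_c$ consists of two
graphs $\varphi=\varphi_1(\eta)$ and $\varphi=\varphi_2(\eta)$ over
$(\rho|c|,\eta_0)$, with $\varphi_1,\varphi_2$ bounded uniformly in $c$. The functions
$$
\Theta_{ij}(\eta)=\varphi_i(\eta)+\varphi_j(\eta)+\Delta(\eta,c),\qquad i,j\in\{1,2\},
$$
have nonzero derivatives wherever $\sigma a>0$. The points of $W\cap J(W)$ in
$\mathcal A_c$ correspond to the solutions of $\Theta_{ij}\in2\pi\Z$, and all these
intersections are transverse.
\end{lemma}

\begin{proof}
In $\mathcal A_c$ we have $c=O(|z|^2)$. So (\ref{W}) gives $|s|\asymp|z|$, then
$c=O(s^2)$, and then
$$
\frac{\eta_s}{2\eta}+i\varphi_s=\frac{z_s}{z}=\frac1s+O(1).
$$
Therefore $\eta$ increases with $|s|$ on $W\cap\mathcal A_c$, and
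$d\varphi/d\eta=O(\eta^{-1/2})$. At $s=0$ we have $\eta=O(c^2)$, so
$\eta\le\rho|c|$. At $s=\pm s_0$ we have $\eta>\eta_0$. Hence each half of $W$ crosses
the annulus exactly once. The graphs are bounded because $\eta^{-1/2}$ is integrable.

Also $a=O(\eta)$ in $\mathcal A_c$, so
$$
|\Delta_\eta|=\Bigl|-\frac{a_\eta^2}{a}+a_{\eta\eta}\ln\frac{d^2}{|a|}\Bigr|
\ge\frac{\omega^2}{2|a|}\ge\frac{\mathrm{const}}{\eta}>|\varphi_i'|+|\varphi_j'| .
$$
Thus $\Theta_{ij}'\ne0$. Finally, $J(W)$ consists of the graphs
$\varphi=-\varphi_j-\Delta$, so $\Theta_{ij}$ is the difference of the angles on a
branch of $W$ and a branch of $J(W)$.
\end{proof}

\begin{theorem}\label{th:zero}
For a connection of type 1, the orbit $\gamma$ has a countable infinity of transverse
one-round homoclinic orbits. For a connection of type 2, the only orbits of $V_0$
lying entirely in a small neighborhood of the connection are
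$p,\gamma,\Gamma_1,\Gamma_2$, and the only such orbit of $V_c$ with $c<0$ is $\gamma_c$.
\end{theorem}

\begin{proof}
For type 1 and $c=0$, the functions $\Theta_{ij}$ are defined on $(0,\eta_0)$ and tend
to $+\infty$ as $\eta\to0$. Lemma \ref{l:twist} gives the first assertion.

For type 2, take the neighborhood made of a box $|x|,|y|\le d$ with $\eta$ small, a
neighborhood of $\gamma$, and thin tubes around the remaining arcs of $\Gamma_1$ and
$\Gamma_2$. If $c\le0$, then $\sigma a<0$ on $D_c$ except at the point of $\Gamma_1$.
So every other orbit in the tube of $\Gamma_1$ leaves the neighborhood. By symmetry,
every orbit in the tube of $\Gamma_2$ other than $\Gamma_2$ leaves it in backward
time. An orbit which avoids both tubes stays in the box or near $\gamma$ for all
time, and so it is $p$ or $\gamma_c$.
\end{proof}

\section{Hyperbolicity and ellipticity in negative levels}

\begin{theorem}\label{th:neg}
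Let the connection be of type 1.

{\rm(i)} For small $c<0$, the one-round homoclinic orbits to $\gamma_c$ which cross
$\mathcal A_c$ are all transverse. Their number is finite and equals
$\frac{2\omega}{\pi}\ln\frac1{|c|}+O(1)$.

{\rm(ii)} If $\beta\ne0$, there is a sequence $c_m\to-0$ such that
$W^s(\gamma_{c_m})$ and $W^u(\gamma_{c_m})$ are quadratically tangent along a
one-round homoclinic orbit. There is a cascade at each $c_m$.
\end{theorem}

\begin{proof}
(i) Here $a>0$ on all of $D_c$. Each of the four monotone functions $\Theta_{ij}$
varies by $\omega\ln(1/|c|)+O(1)$ on $(\rho|c|,\eta_0)$. Apply Lemma \ref{l:twist}.

(ii) We look for a fold of $W$ with $K$. Put $c=-\kappa^3$ and $s=\kappa^2t$, where
$\kappa>0$ is small and $t$ is near the nonzero real number
$t_0=(2\beta/\omega^2)^{1/3}$. By (\ref{W}) and (\ref{a}), on $W$ we have
$z=e^{i\varphi_0}\kappa^2(t-i\beta\kappa+O(\kappa^2))$ and
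$$
\varphi=\mathrm{const}-\frac{\beta\kappa}{t}+O(\kappa^2),\qquad
a=\kappa^3\Bigl(1+\frac{\omega\kappa t^2}{2}+O(\kappa^2)\Bigr),\qquad
a_\eta=\omega+O(\kappa^3).
$$
The remainders are analytic in $(t,\kappa)$. Hence the restriction of
$2\varphi+\Delta$ to $W$ is
$$
\Theta=\mathrm{const}-3\omega\ln\kappa-\kappa P(t)+\kappa^2r_1+(\kappa^3\ln\kappa)\,r_2,
\qquad P(t)=\frac{2\beta}{t}+\frac{\omega^2t^2}{2},
$$
with $r_1,r_2$ analytic near $(t_0,0)$. Since $P'(t_0)=0$ and $P''(t_0)=3\omega^2$,
the function $\Theta(\cdot,\kappa)$ has a nondegenerate critical point
$t(\kappa)\to t_0$, continuous in $\kappa$. At this point
$\Theta_\kappa=-3\omega/\kappa+O(1)\ne0$, and the critical value tends to $+\infty$ as
$\kappa\to0$. So for every large $m$ the critical value equals $2\pi m$ at some
$\kappa_m$, and $\kappa_m\to0$.

Thus $W$ has a fold with $K$ at a point $q$ of the level $c_m=-\kappa_m^3$. By Lemma
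\ref{l:fold}(a), $W$ and $J(W)$ are quadratically tangent at $q$.

Now fix $m$. Since $C_n\to W$, the mirrors $C_n$ and $K$ have folds converging to
$(q,c_m)$. At these folds $E^-(I_n)$ tends to $T_qW=T_qK$ by Lemma \ref{l:mirror},
and $T_qK\ne E^-(J)$. So Lemma \ref{l:fold}(b) applies to $I_nJ$ for all large $n$ and
gives the cascade.
\end{proof}

\begin{remark}\label{r:nose}
{\rm In the arXiv version of \cite{LT} the tangency is sought at the point of $W$
nearest to the center of $D_c$, at the moments when this point lies on $K$. There $W$
is tangent to $E^-(J)$. In the coordinates of Lemma \ref{l:fold}(a), the curves $W$
and $J(W)$ are then $X=f(Y)$ and $X=f(-Y)$ with $f'(0)=0$, so their contact is at
least cubic. The quadratic tangency found above is a different one: its distance
from the center has order $|c|^{2/3}$ rather than $|c|$. The statement of
\cite[Theorem 6]{LT} is therefore unaffected. We have not been able to consult the
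erratum \cite{LTe}, which may address this point.}
\end{remark}

\section{Hyperbolicity and ellipticity in positive levels}

Here the two types are treated together, and no condition on $\beta$ is needed.

\begin{theorem}\label{th:pos}
Let the connection be of either type. The following holds for every small $c>0$.

{\rm(i)} The manifolds $W^u(\gamma_c)$ and $W^s(l_c)$ intersect transversely along two
heteroclinic orbits near $\Gamma_1$. Their images under $L$ are transverse
intersections of $W^u(l_c)$ and $W^s(\gamma_c)$.

{\rm(ii)} The trace $J(W)\cap\mathcal A_c$ of $W^s(\gamma_c)$ is a pair of spirals
winding onto $Z$, from outside for type 1 and from inside for type 2. They cross $W$
transversely at a countable infinity of points, which give one-round homoclinic
orbits to $\gamma_c$.

{\rm(iii)} The orbit $l_c$ has a countable infinity of transverse one-round homoclinic
orbits.

Moreover,

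{\rm(iv)} there is a sequence $c_n\to+0$ such that $W^s(l_{c_n})$ and $W^u(l_{c_n})$ are
quadratically tangent along a one-round homoclinic orbit, and there is a cascade at
each $c_n$.
\end{theorem}

\begin{proof}
(i) Each of the two graphs of Lemma \ref{l:twist} crosses the circle $Z$ once and
transversely.

(ii) The region $\sigma a>0$ is the outside of $Z$ for type 1 and the inside for
type 2. In both cases $\Delta\to+\infty$ on approaching $Z$. Apply Lemma \ref{l:twist}.

(iii) Fix $c$. By Lemma \ref{l:mirror}, for every large $n$ the mirror $C_n$ crosses $Z$
near each of the two points of $W\cap Z$. At these crossings both $TC_n$ and
$E^-(I_n)$ are close to $TW$, so neither is tangent to $Z$. By Lemma \ref{l:fold}(a),
$Z$ and $I_n(Z)$ are transverse there. Different $n$ give different orbits, since
these make $2n$ turns around $\gamma$.

(iv) By (\ref{a}) and (\ref{W}), the restriction of $a$ to $W$ is
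$$
\frac{\omega s^2}{2}-c+O(|s|^3+c^2).
$$
This function has a fold at $(0,0)$. Hence for large $n$ the restriction of $a$ to
$C_n$ has a fold at a point $(q_n,c_n)$ of $N$ tending to $(0,0)$. The point $(0,0)$
itself lies on $W$, whereas $C_n$ misses $W$ because $g_n>0$ near $u_0$. All other
zeros of $a$ lie on the circles $Z$. So $c_n>0$, and $C_n$ has a fold with $Z$. By
Lemma \ref{l:fold}(a), $Z$ and $I_n(Z)$ are quadratically tangent at $q_n$.

Now fix $n$. By (\ref{Km}), the mirrors $C_n$ and $K_m$ have folds converging to
$(q_n,c_n)$ as $m\to\infty$. At these folds $E^-(J)$, which is tangent to the circles
$\eta=\mathrm{const}$, tends to $T_{q_n}Z=T_{q_n}C_n$, and
$T_{q_n}C_n\ne E^-(I_n)$. So Lemma \ref{l:fold}(b) applies to $I_nJ$ for all large
$m$ and gives the cascade.
\end{proof}

By the Smale--Shilnikov theorem we conclude that $V_c$ contains nontrivial hyperbolic
sets near the connection for all small $|c|$ if the type is 1, and for all small
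$c>0$ if the type is 2.

\section{One-parameter families: loops of the saddle-center}

Let $H_\mu$ be a family of reversible Hamiltonians, holomorphic in a fixed complex
neighborhood of the connection and smooth in $\mu$, with $H_0=H$. The saddle-center
continues to $p_\mu$, and we normalize $H_\mu(p_\mu)=0$. The coordinates $(u,v,c)$ on
$\Sigma$ depend smoothly on $\mu$, and Lemma \ref{l:mirror} holds uniformly in $\mu$.
The stable separatrix of $p_\mu$ which continues $\Gamma_1$ meets $\Sigma$ at a point
$(u(\mu),v(\mu),0)$, where $u(0)=u_0$ and $v(0)=0$. As in \cite{LT}, the family is
\emph{generic} if $v'(0)\ne0$. A homoclinic loop of a saddle-center is of
\emph{general type} \cite{Ler} if the linear part of the global map along it, written
in the normal form coordinate $z$, is not a rotation.

\begin{theorem}\label{th:loops}
For a generic family and a connection of either type there is a sequence of nonzero
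values $\mu_n\to0$, all of the same sign, such that $p_{\mu_n}$ has a symmetric
homoclinic loop of general type.
\end{theorem}

\begin{proof}
The separatrix meets $C_n$ when $v(\mu)=g_n(u(\mu),0;\mu)$. The right side is
continuous, positive, and tends to zero uniformly in $\mu$. The left side has a simple
zero at $\mu=0$. So for each large $n$ there is a solution $\mu_n$ with the sign of
$v'(0)$, and $\mu_n\to0$. Since $C_n=S^n(\Fix L)$, the separatrix then meets $\Fix L$.
It is therefore symmetric, and so it is a homoclinic loop.

The global map along this loop is $I_nL$, where $L$ acts as $z\mapsto\bar z$. If its
linear part were a rotation, the two eigenlines of $DI_n$ would be orthogonal in the
metric $|dz|^2$. Up to a factor, this metric is the Hessian of $H_\mu$ on the trace
$\{x=0,\ y=d\}$ of the center-stable manifold of $p_\mu$, taken at the point of the
separatrix. This description does not involve the normal form coordinates, and it
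shows that the metric depends continuously on $\mu$. By Lemma \ref{l:mirror} both
eigenlines tend to the direction of the $u$-axis. Hence they are not orthogonal for
large $n$.
\end{proof}

\section{Conclusion}

The orbits found in \cite{LT} are governed by two reflections of one disk. The turns
of the mirror of $J$ accumulate on the stable manifold of the Lyapunov orbit, and the
mirrors of $I_n$ accumulate on the unstable manifold of $\gamma_c$. A fold of one of
these invariant manifolds with a mirror of the other reflection is a quadratic
homoclinic tangency. It is also a limit of folds between two mirrors, and each of
these folds produces elliptic orbits. As in the statements of \cite{LT}, ellipticity
here concerns the multipliers; we have not examined the twist condition needed for
KAM stability.

\end{document}
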